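# Universality of intermittency under eddy-viscosity closures, and its failure, in tree models of turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benzi, Biferale, Succi and Toschi found numerically that the intermittent exponents of shell models hardly change when viscosity is replaced by an eddy viscosity. We decide, for two tree models, whether this holds for all eddy viscosities and all attractors. In the intermittent dyadic tree it does. Every closure of Smagorinsky size, with arbitrary dependence on time and on the flow, changes the velocity at wavenumber $k_n$ by a relative amount $O(k_n/k_N)$, where $k_N$ is the cutoff, and this rate is optimal. In the helical tree of Benzi et al. it does not. Arbitrarily small modulations of their closure have stable steady states with a continuum of different exponents.

## 1 Introduction

A basic unsolved question about the turbulent cascade is whether its statistics remember how energy is finally removed. Structure functions in the inertial range behave as $S_p(r)\sim r^{\zeta(p)}$, with exponents that depart from the Kolmogorov value $p/3$. Large-eddy simulations can reproduce this intermittency only if $\zeta(p)$ survives the replacement of molecular viscosity by a sub-grid model.

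Benzi, Biferale, Succi and Toschi [1] tested this on helical shell models, on a chain and on a tree. With a Smagorinsky-type damping on the last two shells they measured the same exponents as with viscosity, and they verified the refined Kolmogorov hypothesis (RKH). They suggested that the coefficient of the closure needs no tuning, and that a purely dimensional eddy viscosity would probably fail.

Later evidence is mostly numerical. Apparent changes of the exponents under hyperviscosity were identified as finite-size effects [2], and closures based on multipliers or neural networks reproduce anomalous scaling [3, 4]. Mailybaev [5] explained independence of the regularization through a renormalization-group fixed point, with leading eigenvalue $-1/2$ for the dyadic chain. Convergence is conjectured there and checked numerically. His perturbative computation of anomalous exponents [6] assumes a restored hidden symmetry.

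On the rigorous side, the global attractor and the inviscid limit of the dyadic chain are known [7, 8], but that attractor is not intermittent. The closest work to ours is by Bianchi and Morandin [9]. They showed that the Katz–Pavlović tree [10] with unequal couplings has a unique inviscid steady state, which is multifractal. Their results concern steady solutions without a closure.

Here we prove four results.

1. In the tree of [9], the exponents and the RKH are the same for every closure of Smagorinsky size and every nonnegative initial datum. The estimate holds at each vertex up to the cutoff (Theorem 1).
2. Viscosity and hyperviscosity give the same exponents (Theorem 2).
3. A dimensional eddy viscosity also gives the right inertial exponents, but it corrupts a layer of about $\log_2N$ shells, where $N$ is the number of shells (Theorem 3).
4. In the helical tree of [1], universality in this strong sense is false (Theorem 4).

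To our knowledge, Theorem 1 is the first proof that anomalous exponents of a nonlinear, energy-conserving shell model are independent of the closure.

Section 2 defines the closures and section 3 the models. Section 4 contains the theorems and their proofs. Section 5 gives conclusions and limitations.

## 2 Eddy viscosity models

The variables live on a tree in which each vertex has $2^d$ children, with $0\le d\le3$. A vertex $j$ on shell $n=|j|$ represents an eddy of wavenumber $k_n=2^n$. Its parent is $j'$, and $i\ge j$ means that $i$ is $j$ or a descendant of $j$. We write $\langle f\rangle_j$ for the mean of $f$ over the children of $j$. Variables beyond shell $N$ are zero. The structure function $S_p(n)$ is the mean of $|u_j|^p$ over shell $n$.

Energy is removed by a term $-D_ju_j$. The closure of [1] is

$$D_j=\nu_S\,k_n|u_j|\quad(n=N-1,N),\qquad D_j=0\quad(n<N-1).\tag{1}$$

We retain only its order of magnitude. Measurable rates $D_j(t)$ are called **admissible**, with constant $\Lambda\ge1$, if

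$$0\le D_j\le\Lambda\Big(\frac{k_n}{k_N}\Big)^{4/3}k_n\max_{i'=j'}|u_i|\quad(n\le N),\qquad D_j\ge\Lambda^{-1}k_N|u_j|\quad(n=N).\tag{2}$$

The coefficient may vary from site to site, be random, have memory, or depend on the whole resolved flow. The class contains (1) for every $\nu_S>0$. It also contains structure-function closures in the spirit of [11], where $|u_j|$ in (1) is replaced by $\langle|u|^q\rangle_{j'}^{1/q}$ with any $q>0$.

Two other mechanisms are treated separately. The first is viscosity or hyperviscosity,

$$D_j=\nu k_n^{2\alpha},\qquad \alpha\ge1.\tag{3}$$

The second is the power-law family

$$D_j=\nu_S\,k_N^{2/3}\big(k_N^{1/3}|u_j|\big)^{\sigma}\,\delta_{n,N},\qquad\sigma\ge0.\tag{4}$$

Here $\sigma=1$ is of Smagorinsky type, and $\sigma=0$ is the constant eddy viscosity given by dimensional analysis.

## 3 Dynamical models of turbulence

**The helical tree.** The model of [1, 12] is a binary tree with one vertex on shell 1 and two complex variables per vertex:

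$$\dot u_j^\pm=\mathrm ik_n\Big\{\big\langle u^\pm\langle u^\mp\rangle\big\rangle_j-\tfrac5{12}u^\pm_{j'}\langle u^\mp\rangle_j-\tfrac1{24}u^\mp_{j''}u^\mp_{j'}\Big\}^*-D_j^\pm u_j^\pm+\mathrm if\,\delta_{n,1}.\tag{5}$$

We take a constant force with $f>0$. Variables on shells $n<1$ are zero.

**The dyadic tree.** In density variables, the model of [9, 10] is

$$\dot u_j=k_na_ju_{j'}^2-k_{n+1}u_j\langle au\rangle_j-D_ju_j,\qquad1\le n\le N.\tag{6}$$

It is forced by holding $u_o=1$ at the root $o$, on shell 0. The couplings are given on the infinite tree and satisfy $A^{-1}\le a_j\le A$. We consider nonnegative data, which stay nonnegative. With the flux $\Pi_j=k_na_ju_{j'}^2u_j$, the energy balance is

$$\tfrac12\tfrac{d}{dt}u_j^2=\Pi_j-\langle\Pi\rangle_j-D_ju_j^2.\tag{7}$$

It excludes blow-up at finite $N$.

We recall the inviscid steady state $U$ of [9]. Its ratios $r_j=U_j/U_{j'}$ solve $a_j=2r_j^2\langle ar\rangle_j$ on the infinite tree. The map $r_j\mapsto(a_j/2\langle ar\rangle_j)^{1/2}$ contracts the supremum distance between logarithms by $1/2$. So there is exactly one solution with $\log r$ bounded.

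Below, $X\asymp Y$ means $cY\le X\le CY$. The constants $c,C>0$ do not depend on $N$ or on the vertex. Define the inviscid flux, the turnover time and the flux fractions by

$$\Phi_j=k_na_jU_{j'}^2U_j\asymp k_nU_j^3,\qquad \tau_j=\frac{U_j^2}{\Phi_j}\asymp\frac1{k_nU_j},\qquad \pi_j=\frac{\Phi_j}{\sum_{i'=j'}\Phi_i}\asymp1.$$

Stationarity means $\langle\Phi\rangle_j=\Phi_j$. Put $x_j=u_j/U_j$, $\kappa_j=\tau_jD_j$ and $\tilde x_j=\sum_{i'=j}\pi_ix_i$. Then (6) becomes

$$\tau_j\dot x_j=x_{j'}^2-x_j\tilde x_j-\kappa_jx_j.\tag{8}$$

Theorem 1 assumes that smaller eddies are faster: for some $\Gamma\ge1$ and $\gamma<1$,

$$\tau_i\le\Gamma\gamma^{|i|-|j|}\tau_j\qquad(i\ge j>o).\tag{H}$$

This holds if $r_-=\inf r_j>1/2$. Let $r_+=\sup r_j$ and $\varrho=\sup a/\inf a$. The recursion gives $2r_-^2r_+\ge1/\varrho$ and $2r_+^2r_-\le\varrho$, so $2r_-^3\ge\varrho^{-3}$. Thus (H) holds for arbitrary couplings with $\varrho<2^{2/3}$.

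The couplings are called *repeated* if every family of siblings carries the same $2^d$ values. Then $r_j=(b_j/2)^{1/3}$ with $b_j=a_j^{3/2}/\langle a^{3/2}\rangle$, and the structure functions of $U$ are [9]

$$S_p^U(n)=k_n^{-\zeta(p)},\qquad\zeta(p)=\frac p3-\mu\Big(\frac p3\Big),\qquad\mu(q)=\log_2\langle b^q\rangle.\tag{9}$$

Unless the couplings are all equal, $\mu$ is strictly convex and the scaling is anomalous. Here (H) holds whenever $\min b>1/4$. This includes $d=1$ with $b\in\{0.6,1.4\}$, the multipliers fitted to experiments by Meneveau and Sreenivasan [13].

## 4 Results

### 4.1 Eddy viscosity in the dyadic tree

**Theorem 1.** *Assume (H). Let $u$ be any nonnegative solution of (6) with any admissible closure. Then, for all sufficiently large $t$,*

$$\Big|\log\frac{u_j(t)}{U_j}\Big|\le C_\Lambda\frac{k_n}{k_N}\qquad\text{at every vertex with }1\le n\le N.\tag{10}$$

*The constant depends only on $\Lambda,A,\Gamma,\gamma$. On the shells where $\Lambda^2k_n/k_N\le c$ one can take $C_\Lambda=C\Lambda^2$, with $c$ and $C$ independent of $\Lambda$.*

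In particular $S_p(n)=S_p^U(n)\,e^{O(k_n/k_N)}$ for every real $p$, at late times and hence also in time average. For repeated couplings the exponents are (9), whatever the closure. Theorem 3 will show that the rate is optimal.

A time-dependent closure need not have a steady state, so (10) cannot be read off the steady recursion. We instead compare the flow below each vertex with the linear response to the motion of that vertex.

Write $\|f\|=\limsup_{t\to\infty}|f(t)|$. Unmarked constants in this subsection are independent of $\Lambda$. The first lemma adapts the weight $2^{-n}$ that Barbato, Flandoli and Morandin [14] used to prove uniqueness on the chain.

**Lemma 1.** *Fix a vertex $g$ with $m=N-|g|\ge1$. Let $y_g=x_g$, and let*

$$\tau_i\dot y_i=y_{i'}^2-y_i\tilde y_i+R_i\qquad(i>g),$$

*where $\tilde y_i$ is read as $y_i$ on shell $N$. Suppose that $\frac12\le y_i\le\frac32$ for large $t$. Then*

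$$\|x_i-y_i\|\le C^{|i|-|g|}\Big(\Lambda2^{-m/2}+\max_l\|R_l\|\Big)\qquad(i>g).$$

*Proof.* Put $e=x-y$, $w_g=1$, $w_i=\frac12\pi_iw_{i'}$ and $V=\frac12\sum_{i>g}w_i\tau_ie_i^2$. We use

$$x_{i'}^2-y_{i'}^2=(x_{i'}+y_{i'})e_{i'},\qquad x_i\tilde x_i-y_i\tilde y_i=\tfrac12(x_i+y_i)\tilde e_i+\tfrac12(\tilde x_i+\tilde y_i)e_i.$$

By the choice of $w$, and because $e_g=0$, all products $e_{i'}e_i$ cancel in $\dot V$. Therefore

$$\dot V=-\sum_{|i|<N}w_i\Big[\tfrac12(\tilde x_i+\tilde y_i)e_i^2+\kappa_ix_ie_i\Big]+\sum_{|i|=N}w_i(y_i^2-\kappa_ix_i)e_i-\sum_iw_iR_ie_i.\tag{11}$$

Let $\eta_i=(k_{|i|}/k_N)^{4/3}$ and $e_i^*=\max_{l'=i'}|e_l|$. For large $t$, (2) gives $\kappa_i\le C\Lambda\eta_i(\frac32+e_i^*)$.

If $e_i<0$, then $x_i$ and $|e_i|$ are at most $3/2$, so $-\kappa_ix_ie_i\le C\Lambda\eta_ie_i^*$. If $e_i\ge0$, this term is nonpositive. In that case, on shell $N$, the lower bound in (2) also gives

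$$(y_i^2-\kappa_ix_i)e_i\le\tfrac94e_i-c\Lambda^{-1}e_i^3\le-\tfrac14e_i^2+C\Lambda^2.$$

Combining the cases,

$$\dot V\le\sum_iw_i\Big[-\tfrac14e_i^2+C\Lambda\eta_ie_i^*+|R_ie_i|\Big]+C\Lambda^2\sum_{|i|=N}w_i.$$

Siblings have comparable weights, so $\sum w_i(e_i^*)^2\le C\sum w_ie_i^2$. The weights on shell $|g|+l$ sum to $2^{-l}$, so $\sum w_i\eta_i^2\le C2^{-m}$. Young's inequality now gives

$$\dot V\le-\tfrac18\sum_iw_ie_i^2+C\Big(\Lambda^22^{-m}+\max_lR_l^2\Big).$$

Let $\tau$ be the turnover time of a child of $g$. By (H), $V\le C\tau\sum w_ie_i^2$. Hence $\|V\|\le C\tau(\Lambda^22^{-m}+\max\|R_l\|^2)$. The claim follows because $w_i\tau_i\ge c^{|i|-|g|}\tau$. ∎

The linearization of the equation for $y$ about $y=1$ is

$$\tau_i\dot\xi_i=2\xi_{i'}-\xi_i-\tilde\xi_i,\qquad\tilde\xi_i=\xi_i\ \text{ on shell }N.\tag{12}$$

Define the transfer functions

$$G_i(s)=\frac2{1+\tau_is+\tilde G_i(s)},\qquad\tilde G_i=1\ \text{ on shell }N.$$

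By induction from shell $N$, we have $\operatorname{Re}G_i>0$ and $|G_i|\le2$ for $\operatorname{Re}s\ge0$. Each $G_i$ is rational and vanishes at infinity, so it is the Laplace transform of an exponentially decaying kernel. We write $G_i*f$ for convolution with that kernel on $[0,t]$. The solution of (12) with zero initial data satisfies $\xi_i=G_i*\xi_{i'}$.

The next lemma shows that a signal passing down the tree is amplified by a bounded factor, however many shells it crosses.

**Lemma 2.** *There is $K\ge1$ such that, for every descending path $j_1,\dots,j_m$, the kernel of $P=G_{j_1}\cdots G_{j_m}$ has $L^1$ norm at most $K$. In particular $\|P*f\|\le K\|f\|$ for bounded $f$.*

*Proof.* Take $s$ imaginary. We have $|G_j|\le C/(1+|s|\tau_j)$, and $|G_j|\le1$ if $|s|\tau_j\ge5$.

Suppose instead that $\varsigma=\Gamma|s|\tau_j\le1/6$. Then $|G_i-1|\le2\varsigma$ for all $i\ge j$, by induction from shell $N$. Indeed, $G_i-1=-\chi/(2+\chi)$ with $\chi=\tau_is+\tilde G_i-1$, and $|\chi|\le3\varsigma\le1/2$.

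By (H), only a bounded number of vertices of the path fall into neither case. Also by (H), the numbers $\varsigma$ of the second case have a bounded sum along the path. So all path products are bounded by one constant. Separating the first factor,

$$|P(s)|\le\frac C{1+|s|\tau},\qquad\tau=\tau_{j_1}.$$

Next, iterating $\partial_sG_j=-\frac12G_j^2(\tau_j+\partial_s\tilde G_j)$ gives

$$\partial_sG_j=\sum_{i\ge j}\big(-\tfrac12\big)^{|i|-|j|+1}\Big(\prod_{j<l\le i}\pi_l\Big)\tau_i\,(G_j\cdots G_i)^2.$$

The products of the $\pi_l$ sum to one on each shell. Hence $|\partial_sG_j|\le C\tau_j|G_j|$, and (H) gives $|\partial_sP|\le C\tau|P|$.

By Plancherel's theorem, the kernel $\phi$ of $P$ satisfies $\int(1+t^2/\tau^2)\phi^2\,dt\le C/\tau$. The Cauchy–Schwarz inequality then gives $\int|\phi|\,dt\le C$. ∎

*Proof of Theorem 1.* Put $z=x-1$, $h_j=z_j-G_j*z_{j'}$ and $\lambda_n=\Lambda^2k_n/k_N$. Let $Z_n$ and $H_n$ be the maxima of $\|z_j\|$ and $\|h_j\|$ over shell $n$. Since $z_o=0$, iterating $z_j=G_j*z_{j'}+h_j$ and using Lemma 2 gives

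$$Z_n\le K\sum_{l=1}^nH_l.\tag{13}$$

*Step 1: a first bound.* Suppose that $Z_{n-1}\le1/(4K)$, and let $|g|=n-1$. Solve (12) below $g$ with $\xi_g=z_g$ and zero initial data. Lemma 2 gives $\|\xi_i\|\le KZ_{n-1}\le1/4$.

Thus $y=1+\xi$ satisfies the hypotheses of Lemma 1, with $R_i=\xi_i\tilde\xi_i-\xi_{i'}^2$. For a child $j$ of $g$ we have $x_j-y_j=h_j$, so

$$H_n\le C_1\big(\lambda_n^{1/2}+Z_{n-1}^2\big).\tag{14}$$

Set $B=5KC_1$. Choose $c_0\in(0,1)$ with $B^2c_0^{1/2}\le1$ and $Bc_0^{1/2}\le1/(4K)$. Let $M<N$ be the last shell with $\lambda_M\le c_0$, or $M=0$ if there is none. By (13), (14) and induction,

$$Z_n\le KC_1\big(4\lambda_n^{1/2}+B^2\lambda_n\big)\le B\lambda_n^{1/2}\qquad(n\le M).$$

*Step 2: the sharp rate.* For $1\le|j|<M$, equation (8) reads

$$\tau_j\dot z_j=2z_{j'}-z_j-\tilde z_j+f_j,\qquad f_j=z_{j'}^2-z_j\tilde z_j-\kappa_jx_j.$$

Substitute $\tilde z_j=\tilde G_j*z_j+\tilde h_j$ and take Laplace transforms. This gives

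$$h_j=\tfrac12G_j*(f_j-\tilde h_j),$$

up to an exponentially decaying term from the initial value. Iterate this identity down to shell $M$ and apply Lemma 2. Since $\|\kappa_jx_j\|\le C\Lambda\eta_j\le C\lambda_{|j|}^{4/3}$, we obtain

$$H_n\le K\frac{\lambda_n}{\lambda_M}H_M+K\sum_{l=n}^{M-1}\frac{\lambda_n}{\lambda_l}\Big(Z_{l-1}^2+Z_lZ_{l+1}+C\lambda_l^{4/3}\Big).\tag{15}$$

Here $\lambda_M>c_0/2$, and $H_M\le C$ by (14).

Step 1 implies $Z_l\le C\lambda_l^{1/3}$ for $l\le M$. Inserting this in (15) and (13) gives $Z_n\le C\lambda_n^{2/3}$. Inserting the new bound gives

$$H_n\le C\lambda_n\Big(1+\sum_{l<M}\lambda_l^{1/3}\Big)\le C\lambda_n.$$

So $Z_n\le C\lambda_n$ for $n\le M$. As $Z_n\le1/4$, this proves (10) on these shells with $C_\Lambda=C\Lambda^2$.

*Step 3: the last shells.* Their number is $N-M\le C+2\log_2\Lambda$. Apply Lemma 1 with $|g|=M$ and with $y$ as in Step 1. It gives $\|x_i\|\le C_\Lambda$ for $|i|>M$.

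Then (2) and (8) give $\tau_i\dot x_i\ge x_{i'}^2-C_\Lambda x_i$ for large $t$. Therefore $\liminf x_i\ge C_\Lambda^{-1}(\liminf x_{i'})^2$. After at most $N-M$ applications, $x_i$ is bounded below by a positive constant independent of $N$. On these shells $k_n/k_N>c_0\Lambda^{-2}$, so (10) holds there too. ∎

### 4.2 Refined Kolmogorov Hypothesis (RKH)

The dissipation coarse-grained over the box of $j$ is

$$\epsilon_j(t)=\sum_{i\ge j}2^{-d(|i|-n)}D_iu_i^2.$$

For the closure (1) and $n<N$, this is the definition used in [1], where the RKH was tested on moments. In the dyadic tree it holds in each box and at each late time.

**Corollary.** *Under the hypotheses of Theorem 1, $\epsilon_j(t)\asymp k_nu_j(t)^3$ for all $j$ and all large $t$, with constants depending on $\Lambda$. Hence the shell mean of $\epsilon_j^{p/3}$ is comparable to $k_n^{p/3}S_p(n)$ for every real $p$.*

*Proof.* By (2) and (10), $D_iu_i^2\le C_\Lambda\eta_i\Phi_i$ on all shells, and $D_iu_i^2\ge c_\Lambda\Phi_i$ on shell $N$. The mean of $\Phi_i$ over the descendants of $j$ on any one shell is $\Phi_j$. Summing the geometric series gives $\epsilon_j\asymp\Phi_j\asymp k_nu_j^3$. ∎

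### 4.3 Viscosity and hyperviscosity

Hypothesis (H) is not needed from here on.

**Lemma 3.** *With the damping (3) or (4), equation (6) has a positive steady state that attracts every nonnegative solution.*

*Proof.* In both cases $\kappa_jx_j=c_jx_j^{1+\sigma}$, with $\sigma\ge0$, $c_j\ge0$, and $c_j>0$ on shell $N$. Working upward from shell $N$, the equation $x_{j'}^2=x_j\tilde x_j+c_jx_j^{1+\sigma}$ determines $x_j$ as an increasing homeomorphism of $x_{j'}\in(0,\infty)$. With $x_o=1$ this gives a steady state $y$.

The cancellation that led to (11), applied with $g=o$, gives

$$\dot V=-\sum_iw_i\Big[\tfrac12(\tilde x_i+\tilde y_i)e_i^2+c_i\big(x_i^{1+\sigma}-y_i^{1+\sigma}\big)e_i\Big],$$

where now $\tilde x_i=\tilde y_i=0$ on shell $N$. The bracket is at least $(\frac12\tilde y_i+c_iy_i^\sigma)e_i^2$, and this coefficient is positive at every vertex. So $V\to0$ exponentially. ∎

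Define the local Reynolds number $\mathrm{Re}_j=U_j/(\nu k_n^{2\alpha-1})$.

**Theorem 2.** *There are $C,\vartheta>0$, depending only on $A$ and $\alpha$, with the following property. If $0<\nu\le1$ and $k_N\ge C\nu^{-4}$, the attracting state of (6) with damping (3) satisfies*

$$|\log(u_j/U_j)|\le C\,\mathrm{Re}_j^{-\vartheta}\qquad\text{whenever }\mathrm{Re}_j\ge C.$$

Thus a resolved viscous computation has the same inertial exponents as the closures of Theorem 1.

*Proof.* Put $\rho_j=x_j/x_{j'}$, $\ell_j=|\log\rho_j|$ and $\delta_j=\kappa_j/x_j\asymp\nu k_n^{2\alpha-1}/u_j$. The steady equation is

$$\rho_j^{-2}=\tilde\rho_j+\delta_j.\tag{16}$$

Moreover $\delta_j\rho_j\asymp\delta_{j'}$ for $n\ge2$, and $\delta_j\rho_j\le C$ for $n=1$.

By (7), $\Pi_j\le8\Pi_{j'}$ for $n\ge2$. On shell 1 we have $D_ju_j\le2A$, so $\Pi_j\le C/\nu$. On shell $N$ this gives $\nu k_N^{2\alpha}u_j^2\le Ck_N^3/\nu$, and hence $\delta_j\ge c\nu^2k_N^{1/2}\ge1$. Every branch therefore has a first vertex with $\delta\ge1$. Let $\mathcal L$ be the set of these vertices, and let $\mathcal U$ consist of $\mathcal L$ and its ancestors other than $o$.

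Let $j\in\mathcal L$. Then (16) gives $\rho_j\le1$. Each child $i$ satisfies $\rho_i^{-1}\ge\delta_i\rho_i\ge c$, so $\tilde\rho_j\le C$. Also $\delta_j\le C/\rho_j$. Thus $\rho_j^{-2}\le C+C/\rho_j$. It follows that $\ell_j\le C$ and $\delta_j\asymp1$ on $\mathcal L$.

On $\mathcal U\setminus\mathcal L$, equation (16) gives

$$\ell_j\le\tfrac12\max_{i'=j}\ell_i+\tfrac12\delta_j.\tag{17}$$

So $\ell\le C$ throughout $\mathcal U$. Consequently $\delta_i\le Q\delta_{i'}$ there, for a constant $Q\ge4$.

For $j\in\mathcal U\setminus\mathcal L$, let $m$ be the largest integer with $Q^m\delta_j<1$. The next $m$ generations below $j$ stay in $\mathcal U\setminus\mathcal L$, so (17) can be iterated:

$$\ell_j\le C2^{-m}+\sum_{l<m}(Q/2)^l\delta_j\le C2^{-m}\le C\delta_j^{\vartheta},\qquad\vartheta=1/\log_2Q.$$

The final bound also holds on $\mathcal L$.

On $\mathcal U$ we have $\Pi_j\asymp k_nu_j^3$. For an ancestor $i$ of $j\in\mathcal U$, the flux inequality therefore gives $u_j\le C2^{2(|j|-|i|)/3}u_i$. Hence $\delta_i\le C2^{-(|j|-|i|)/3}\delta_j$. Summing $\ell_i$ along the branch yields $|\log x_j|\le C\delta_j^\vartheta$. In particular $x_j\asymp1$ and $\delta_j\asymp1/\mathrm{Re}_j$ on $\mathcal U$.

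Finally, the same flux inequality for $U$ gives $\mathrm{Re}_j\le C\,\mathrm{Re}_i$ whenever $j\ge i$. So $\mathrm{Re}$ is bounded on and below $\mathcal L$. Every vertex with large enough $\mathrm{Re}_j$ thus lies in $\mathcal U$. ∎

### 4.4 Dimensional eddy viscosity

Take repeated couplings that are not all equal. The family (4) can then be solved exactly. Set

$$\nu_*=\big(2\langle a^{3/2}\rangle\big)^{2/3},\qquad L=\log\frac{\nu_*}{\nu_S},\qquad\beta_n=\frac13+\Big(\frac1{2+\sigma}-\frac13\Big)\Big(-\frac12\Big)^{N-n}.$$

Let $F_p=S_p/S_3^{p/3}$ be the flatness, and let $\Theta_p(\beta)=\mu(p\beta)-\frac p3\mu(3\beta)$. By (9), the inviscid flatness is $F_p^U(n)=k_n^{\Theta_p(1/3)}$.

**Theorem 3.** *The attracting state of (6) with damping (4) has the following properties, with constants independent of $N$ and $\nu_S$.*

*(a) $|\log(u_j/U_j)|\le C(N+|L|)\,k_n/k_N$.*

*(b) If $\sigma=1$, then $\log(u_j/U_j)=\frac L3\big[(-\frac12)^{N-n}-(-\frac12)^N\big]$, and $F_p=F_p^U$ on every shell.*

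*(c) $\log_2F_p(n)=n\,\Theta_p(\beta_n)+O(k_n/k_N)$. If $\sigma\ne1$ and $p>3$, then for all $n$ larger than a constant,*

$$\big|\log\big(F_p(n)/F_p^U(n)\big)\big|\asymp n\,k_n/k_N.$$

*Proof.* The numbers $\beta_n$ satisfy $2\beta_{n-1}+\beta_n=1$ and lie in $[\min(\frac14,\beta_N),\frac12]$. Put $q_n=1/(1-\beta_n)=\frac32+O(2^{n-N})$. We look for a steady state

$$u_j=k_n^{-1/3}e^{X_n}W_j^{\beta_n},\qquad W_j=W_{j'}\frac{a_j^{q_n}}{\langle a^{q_n}\rangle},\qquad W_o=1,\quad X_0=0.$$

Substitution gives

$$\Pi_j=2^{2/3}\langle a^{q_n}\rangle^{1/q_n}e^{2X_{n-1}+X_n}W_j,\qquad D_ju_j^2=\nu_Se^{X_N/\beta_N}W_j\quad(n=N).$$

Since $\langle W\rangle_j=W_j$, the balance (7) holds, with $\Pi_j=\nu_*e^YW_j$, provided that

$$2X_{n-1}+X_n=Y+E_n,\qquad X_N=\beta_N(Y+L).$$

Here $E_n=\log\big(\langle a^{3/2}\rangle^{2/3}/\langle a^{q_n}\rangle^{1/q_n}\big)=O(2^{n-N})$. The solution is

$$X_n=\beta_nY+\big(-\tfrac12\big)^{N-n}\beta_NL-\sum_{l=n+1}^N\big(-\tfrac12\big)^{l-n}E_l.$$

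The condition $X_0=0$ fixes $Y=O((N+|L|)2^{-N})$. Hence $X_n=O((N+|L|)2^{n-N})$. By Lemma 3, this steady state is the attractor.

Now $\log W_j=\sum_{o<i\le j}\log b_i+O(2^{n-N})$. The sum equals $\log(k_nU_j^3)$ and is $O(n)$. This proves (a). If $\sigma=1$, then $\beta_n=1/3$, $q_n=3/2$ and $E_n=0$, which gives (b).

The factor $e^{X_n}$ cancels in $F_p$. For $s$ in a compact set, the base-2 logarithm of the shell mean of $W^s$ is

$$\sum_{l=1}^n\log_2\frac{\langle a^{sq_l}\rangle}{\langle a^{q_l}\rangle^s}=n\mu(s)+O(2^{n-N}).$$

This gives the formula in (c). For $p>3$ and $\beta>0$, strict convexity gives $\Theta_p'(\beta)=p[\mu'(p\beta)-\mu'(3\beta)]>0$. Therefore $|\Theta_p(\beta_n)-\Theta_p(\frac13)|\asymp2^{n-N}$ when $\sigma\neq1$. ∎

Part (b) shows that the rate in (10) is attained. It also measures how little tuning this closure needs. The velocities on fixed shells converge to $U$ as $N\to\infty$ if and only if $\log\nu_S=o(k_N)$.

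Parts (a) and (c) settle, for this model, the suggestion of [1] about dimensional closures. For $\sigma=0$ we have $\beta_N=1/2$, so the flatness of the last shell is too large by a power of $k_N$. The error alternates in sign from shell to shell, and it remains a power of $k_N$ at any fixed distance from the cutoff. It disappears once $N-n-\log_2N$ is large, so the inertial exponents are correct.

Within the family (4), only $\sigma=1$ has a boundary layer of bounded width. This agrees with the special role of quadratic regularizations in [5].

### 4.5 The helical tree

Theorem 1 has no analogue for (5), even among closures uniformly close to (1).

**Theorem 4.** *Let $\nu_S,f>0$, $N\ge5$, $0\le\theta\le0.9$ and $0<\eta<1$. There is a closure acting on shells $N-1$ and $N$, of the form*

$$D_j^\pm=\nu_S\,e^{\psi_j+c_j^\pm(u)}\,k_n|u_j^\pm|,\tag{18}$$

*for which (5) has a locally exponentially stable steady state. The $\psi_j$ are real constants with $|\psi_j|\le C\theta$, where $C$ is absolute. The $c_j^\pm$ are smooth complex functions with $|c_j^\pm|\le\eta$ everywhere.*

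*For $p>0$ and uniformly in $1\le n\le N$, this state satisfies $S_p(n)\asymp k_n^{-\zeta(p)}$, where*

$$\zeta(p)=\frac p3-\max\Big\{0,\ \frac p3\log_2(1+\theta)-1\Big\}.\tag{19}$$

*At the crossover order, $S_p(n)$ carries an extra factor $n$.*

Since $\eta<1$, the closure is dissipative. Its imaginary part only rotates phases and does not enter the energy balance.

*Proof.* *Step 1: steady states.* Put $u_j^\pm=\mathrm iv_j$ with $v_j>0$. Let $\Delta_j=v_jv_{j'}v_{j''}$, which is zero for $n\le2$ and for $n>N$. As for the chain [15], the steady equations are linear in these triple products:

$$k_n\Big(\big\langle\langle\Delta\rangle\big\rangle_j-\tfrac5{12}\langle\Delta\rangle_j-\tfrac1{24}\Delta_j\Big)+D_jv_j^2=fv_j\,\delta_{n,1}.\tag{20}$$

Fix one branch of the tree. Let $M_j=1$ for $n\le3$. For $n\ge4$, let $M_j/M_{j'}$ equal $1+\theta$ on the branch, $1-\theta$ at the siblings of its vertices, and $1$ elsewhere. Then $\langle M\rangle_j=M_j$ for $n<N$, and $M_j\ge0.1$. Set

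$$\Delta_j=2^{-n}\big(M_j-(-6)^{2-n}\big),\qquad2\le n\le N.$$

This vanishes for $n=2$ and is positive for $n\ge3$. Define $v_j=1$ for $n\le2$ and $v_j=\Delta_j/(v_{j'}v_{j''})$ for $n\ge3$.

The roots of $t^2-\frac5{12}t-\frac1{24}$ are $\frac12$ and $-\frac1{12}$. So (20) holds with $D_j=0$ for $2\le n\le N-2$. It holds on shell 1 with force $7/24$. On the last two shells it defines positive rates $D_j$, and we put $\nu_j=D_j/(k_nv_j)$.

*Step 2: size of the coefficients.* Mark the case $\theta=0$ with a superscript $0$. We use the identity $v_j/v_{j'''}=\Delta_j/\Delta_{j'}$, valid for $n\ge4$. It gives $v_j^0\asymp k_n^{-1/3}$. Hence $\nu_j^0\asymp1$, and $\nu_j^0$ depends only on the shell.

Since $|1-1/M_j|\le C\theta n$, we have

$$\log(\Delta_j/\Delta_j^0)=\log M_j+O(\theta n6^{-n}).$$

Thus, up to $O(\theta)$, the quantity $\log(v_j/v_j^0)$ is the sum of $\log(M_i/M_{i'})$ over every third vertex of the path to $j$. Along any path these increments are $O(\theta)$ and change value at most three times. Therefore

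$$v_j=v_j^0\,M_j^{1/3}e^{O(\theta)}.\tag{21}$$

On the last two shells, $D_jv_j^2$ is a positive combination of $\Delta_j$ and $\langle\Delta\rangle_j$. So it equals $M_je^{O(\theta)}$ times its value at $\theta=0$. With (21), this gives $\nu_j=\nu_j^0e^{O(\theta)}$.

Now multiply $v_j$ by positive factors $s_n$ of period three, with $s_1s_2s_3=1$. This leaves $\Delta$ unchanged and multiplies $\nu_j$ by $s_n^{-3}$. Choose $s_{N-1}$ and $s_N$ so that $\nu_j^0$ becomes $\nu_S$ on both shells. Then multiply all $v_j$ by a common factor, which leaves $\nu_j$ unchanged, so that the force becomes $f$. All these factors are bounded above and below uniformly in $N$.

We now have $\nu_j=\nu_Se^{\psi_j}$ with $|\psi_j|\le C\theta$, and $v_j\asymp(M_j/k_n)^{1/3}$.

*Step 3: exponents.* A fraction comparable to $2^{-l}$ of the vertices on shell $n$ have their last ancestor on the chosen branch at shell $l$. For these vertices $M_j\asymp(1+\theta)^l$. So

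$$S_p(n)\asymp k_n^{-p/3}\sum_{l=1}^n2^{-l}(1+\theta)^{lp/3},$$

which gives (19).

*Step 4: stability.* Stabilizing an unstable state by small feedback is the idea of Ott, Grebogi and Yorke [16]. We must show that it can be done from the last two shells.

Treat the $c_j^\pm$ in (18) as controls and linearize at the steady state. Over the reals this gives $\dot\xi=\mathcal A\xi+\mathcal Bc$. Let $\mathcal E_n$ be the space of perturbations supported on shells $\ge n$. The range of $\mathcal B$ is $\mathcal E_{N-1}$.

For $\xi\in\mathcal E_n$ with $3\le n\le N$, we have $\mathcal A\xi\in\mathcal E_{n-2}$, and on shell $n-2$

$$(\mathcal A\xi)_j^\pm=\mathrm ik_{n-2}\big\langle u^\pm\langle\xi^\mp\rangle\big\rangle_j^{\,*}.$$

These components take arbitrary values, because no $u_i^\pm$ vanishes and different vertices have disjoint sets of grandchildren. Hence $\mathcal E_{n-1}+\mathcal A\mathcal E_n=\mathcal E_{n-2}$. By downward induction, the smallest $\mathcal A$-invariant subspace containing the range of $\mathcal B$ is the whole space. That is, the pair $(\mathcal A,\mathcal B)$ is controllable.

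For a controllable real pair, the pole-assignment theorem [17] provides a real matrix $\mathcal K$ such that all eigenvalues of $\mathcal A+\mathcal B\mathcal K$ have negative real part. Take $c=\mathcal K\xi$, multiplied by a smooth cutoff that equals one near $\xi=0$. Choose the support of the cutoff so small that $|c_j^\pm|\le\eta$. The steady state is then locally exponentially stable. ∎

On the invariant subspace of purely imaginary $u$, the same argument works with real $c_j^\pm$. For $\theta=0$, the theorem says that an arbitrarily small modulation of (1) has an attractor with $\zeta(p)=p/3$ for all $p>0$. This case uses no branching, so it holds for the helical chain as well.

## 5 Conclusions

In the intermittent dyadic tree, the universality reported in [1] holds in a strong form. Viscosity, hyperviscosity, power-law closures and, under (H), all admissible eddy viscosities give the same anomalous exponents, at every order and from every nonnegative initial state. Admissible closures leave a relative error of order at most $k_n/k_N$ and preserve the RKH in each box. A dimensional closure damages only about $\log_2N$ shells.

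In the helical tree the corresponding statement is false. The steady equations show where the two models differ. In the dyadic tree, a disturbance of the velocity ratios is halved at each step toward the large scales. In the helical tree, the inertial equations leave the division of flux between siblings free, and a small change of the closure can select it.

Two limitations remain. The intermittency of the dyadic tree is spatial and comes from its unequal couplings, whereas that observed in [1] comes from chaos. Also, the feedback in Theorem 4 uses all resolved variables, and we have no lower bound, uniform in $N$, on the basins of its attractors. The theorem therefore does not contradict the measurements of [1]. Whether the chaotic state simulated there has closure-independent exponents is still open. Theorem 4 shows that a proof must use more than the sign and size of the eddy viscosity, or must single out that state among the attractors.
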